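\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Singular mean field: short proofs]{Short proofs of propagation of chaos for singular mean-field diffusions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the four main theorems of P. Cattiaux on propagation of chaos with singular interactions. They concern $\LL^p$ kernels up to the critical exponent, the 2D vortex model, repulsive sub-Coulombic kernels and the Keller-Segel model.

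\noindent The $\LL^p$ case rests on a Feynman-Kac bound and the sub-Coulombic case on a change of variables. The two planar models are handled by one argument with explicit test functions. It requires no entropy or moment assumption, and gives chaos for the paths of the Keller-Segel particles in the whole subcritical range.
\end{abstract}

\maketitle

\textit{Key words: propagation of chaos, singular kernels, Feynman-Kac formula, Keller-Segel.}

\textit{MSC 2020: 35Q92, 60J60, 60K35.}

\section{Introduction and main results.}

A cloud of diffusing particles in $\R^d$, subject to a drift $b$ and interacting through a kernel $K$, is described by the McKean-Vlasov equation
\begin{equation}\label{pde}
\partial_t\mu_t=\Delta\mu_t+\nabla\cdot\big((b+K*\mu_t)\mu_t\big).
\end{equation}
Its microscopic counterpart, with the convention $K(0)=0$, is the system
\begin{equation}\label{sys}
dX^i_t=\sqrt2\,dB^i_t-b(X^i_t)\,dt-\frac1N\sum_{j=1}^NK(X^i_t-X^j_t)\,dt,\qquad 1\le i\le N .
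\end{equation}
For large $N$ each particle should follow the non linear SDE
\begin{equation}\label{nl}
dX_t=\sqrt2\,dB_t-b(X_t)\,dt-(K*\mu_t)(X_t)\,dt,\qquad \mu_t=\mathcal L(X_t).
\end{equation}
We work on a fixed interval $[0,T]$. A \emph{solution} is a weak solution, identified with its law on the path space, whose interaction term converges absolutely. For \eqref{sys} this means $\int_0^T|K(X^i_t-X^j_t)|dt<\infty$ a.s. For \eqref{nl} it means $\int_0^T\!\iint|K(x-y)|\mu_t(dx)\mu_t(dy)dt<\infty$, so that the marginals solve \eqref{pde}. Exchangeable laws $Q^N$ are \emph{$\bar Q$-chaotic} if, for each $k$, their marginals $Q^{k,N}$ converge weakly to $\bar Q^{\otimes k}$.
\medskip

For Lipschitz coefficients the theory is classical \cite{Szn}. Kernels in $\LL^p$ with $p>d$, or in a Kato class, are treated in \cite{Tom,HRZ,HZZ} by means of Khasminskii's lemma, which is not available for $p=d\ge3$. The vortex model is treated in \cite{FHM} through the Fisher information, and sub-Coulombic kernels in \cite{RS} through the modulated energy. For the planar Keller-Segel model, \cite{FJ,Tar1} prove convergence along subsequences and \cite{BJW} gives rates on the torus. The same kernel in dimension $d\ge3$ is studied in \cite{Kin2}.

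Cattiaux \cite[Theorems 1.2--1.5]{Cat} obtains propagation of chaos for all four models. His proofs go through time reversal, the Fisher information and its superadditivity. In the plane they also use Orlicz spaces, Mosco convergence of Dirichlet forms, the superposition principle and the uniqueness theorems of \cite{FHM,EM}. We know of no other proof of his critical $\LL^p$ theorem or of his Keller-Segel theorem.

We keep the usual scheme (tightness, consistency, uniqueness), but we prove convergence without any of these tools.
\medskip

\textbf{An overview of the contents of the paper.}
\medskip

Section \ref{secgen} contains the two standard steps of the scheme. In Section \ref{seclp} we observe that, if the reference diffusion starts from its invariant law, Novikov's criterion holds even for critical kernels, with a bound $e^{CN}$. This gives the particle system and all the estimates at once, with no approximation. In Section \ref{sec2d} we show that a limit of the planar empirical measures cannot create an atom, and that Gronwall's lemma then makes it regular. Section \ref{seccoul} deals with sub-Coulombic kernels, where both estimates come from the Jacobian of the flow.
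\medskip

\textbf{Main results.}
\medskip

As in \cite{Cat}, $H$ is the relative entropy and $\gamma=e^{-V}dx$ is a probability measure with $V$ smooth and $\nabla V$ bounded. (A Gaussian law is dominated by a multiple of such a $\gamma$, so this choice of reference is also covered.) We put $K_A=K\one_{|K|>A}$, and consider the condition
\begin{equation}\label{init}
\mu_0^N\text{ is $\mu_0$-chaotic}\qquad\text{and}\qquad H(\mu_0^N|\gamma^{\otimes N})\le CN
\end{equation}
on the initial laws $\mu_0^N$ of \eqref{sys} and $\mu_0$ of \eqref{nl}.

\begin{theorem}[The $\LL^p$ case]\label{thlp}
Let $b$ be continuous and bounded and assume \eqref{init}. Suppose that, for some $A>0$, either $d\ge3$ and $K_A\in\LL^p$ with $p\ge d$, or $d=2$ and $\int|K_A|^2\,|\ln|K_A||\,dx<\infty$ (which holds if $K_A\in\LL^p$ with $p>2$).

Then \eqref{sys} has a unique solution $Q^N$, \eqref{nl} has a unique solution $\bar Q$, and $Q^N$ is $\bar Q$-chaotic.
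\end{theorem}

This is \cite[Theorem 1.2]{Cat}. The next statement contains \cite[Theorems 1.3 and 1.5]{Cat}.

\begin{theorem}[The planar models]\label{th2d}
Let $d=2$, let $b$ be Lipschitz, and let $K$ be odd and continuous off the origin, with
$$|K(x)|\le\kappa/|x|,\qquad \langle x,K(x)\rangle\le\theta,\qquad\text{for some }\kappa>0,\ 0\le\theta<4 .$$
If $\mu_0$ has no atom, then \eqref{nl} has a unique solution $\bar Q$, and its marginals $\bar\mu_t$ form the unique weak solution of \eqref{pde}. Any sequence $Q^N$ of exchangeable solutions of \eqref{sys} with $\mu_0$-chaotic initial laws is $\bar Q$-chaotic.

If moreover $\mu_0=\rho_0\,dx$ with $\int(|x|^2+|\ln\rho_0|)\rho_0\,dx<\infty$, then:
\begin{enumerate}
\item for $K(x)=\chi x^\perp/|x|^2$, $\chi\in\R$, the Fisher information satisfies $\int_0^TI(\bar\mu_t)dt<\infty$;
\item for $K(x)=\chi x/|x|^2$, $0<\chi<4$, and $b=\nabla U$ with $U=0$ or $\int e^{-U}dx<\infty$, the flow $\bar\mu$ is the free energy solution of the Keller-Segel equation.
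\end{enumerate}
\end{theorem}

In \cite{Cat} the Keller-Segel result holds at the process level only for $\chi<2$, and it needs entropy and moment bounds. The well-posedness of the two planar particle systems is known, and we do not reprove it. See \cite{Tak,FHM} for vortices, and \cite{FJ,CP,Tar2} for Keller-Segel with $\chi<4$ and $N$ large. A Lipschitz $b$ is added by a localized Girsanov transform, since the Lyapunov function $\sum_i|x^i|^2$ prevents explosion.

\begin{theorem}[The sub-Coulombic case]\label{thcoul}
Let $d\ge3$, $K(x)=\chi x/|x|^{s+2}$ with $\chi<0$ and $0<s<d-2$, and let $b$ be bounded and Lipschitz. Assume \eqref{init}, and that $\mu_0$ has a density in $\LL^q$ for some $q>d/(d-s-2)$.

Then \eqref{sys} has a unique solution $Q^N$, \eqref{nl} has a unique solution $\bar Q$ such that $\int_0^T\|\mu_t\|_q\,dt<\infty$, and $Q^N$ is $\bar Q$-chaotic.
\end{theorem}

This is \cite[Theorem 1.4]{Cat}. The value $s=d-2$ is formally allowed there, but then no $q$ satisfies the assumption.

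\section{Two general principles.}\label{secgen}

We fix a smooth $\zeta:\R^+\to[0,1]$, equal to $1$ on $[0,1]$ and supported in $[0,2)$, and put $\zeta_r(x)=\zeta(|x|/r)$. We write $\mu(f)=\int f\,d\mu$, and $\|\cdot\|_{TV}$ for the total mass of a signed measure.

\subsection{Tightness and consistency.}

Let $\nu^N=\frac1N\sum_i\delta_{X^i}$ be the empirical measure of the paths. For exchangeable $Q^N$, \cite[Proposition 2.2]{Szn} says that $\nu^N$ is tight if $X^1$ is, and that $Q^N$ is $\bar Q$-chaotic if $\nu^N\to\bar Q$ in law.

For a Borel $h\ge0$, and a law $Q$ on paths with marginals $Q_t$, set
$$D^N_h=\frac1{N^2}\sum_{i\ne j}\int_0^Th(X^i_t-X^j_t)\,dt,\qquad D_h(Q)=\int_0^T\!\!\iint h(x-y)\,Q_t(dx)Q_t(dy)\,dt .$$
If $\nu^N\to\nu$ in law and $h$ is lower semicontinuous (l.s.c.), then
\begin{equation}\label{fatou}
\PP(D_h(\nu)>R)\le\liminf_N\PP(D^N_h>R).
\end{equation}
Indeed $h$ is an increasing limit of bounded continuous functions, for which the terms $i=j$ contribute $O(1/N)$.

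\begin{proposition}\label{proptight}
Let $b$ be Lipschitz, or continuous and bounded. Let $Q^N$ be exchangeable solutions of \eqref{sys} with $\mu_0$-chaotic initial laws. Suppose that for each $\eps>0$ there are a bounded continuous $L$ and an l.s.c. function $g\ge|K-L|$ with $\limsup_N\PP(D^N_g>\eps)\le\eps$.

Then $\nu^N$ is tight, and each limit point is a.s. a solution of \eqref{nl} starting from $\mu_0$.
\end{proposition}

\begin{proof}
The time integral of the interaction felt by particle $i$ is within uniform distance $\xi_i=\frac1N\sum_{j\ne i}\int_0^Tg(X^i_t-X^j_t)dt$ of a $\|L\|_\infty$-Lipschitz path. By exchangeability $\E(\xi_1\wedge1)\le\E(D^N_g\wedge1)$, whose $\limsup$ is at most $2\eps$. So this integral is tight. Hence $X^1$ is tight (use Gronwall's lemma if $b$ is Lipschitz), and so is $\nu^N$.

Let $\nu$ be a limit point. By \eqref{fatou}, $\PP(D_g(\nu)>\eps)\le\eps$, so $D_{|K|}(\nu)<\infty$ a.s. Take $s<t$, $\varphi\in C_c^2$, and a bounded continuous function $\Psi$ of the path up to time $s$. Put
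$$\mathcal F_K(Q)=\E^Q\Big[\Psi\cdot\Big(\varphi(\omega_t)-\varphi(\omega_s)-\int_s^t\big(\Delta\varphi-\langle b+K*Q_r,\nabla\varphi\rangle\big)(\omega_r)\,dr\Big)\Big].$$
By It\^o's formula $\mathcal F_K(\nu^N)$ is an average of $N$ orthogonal martingale increments, so its second moment is $O(1/N)$. The functional $\mathcal F_L$ is continuous. It differs from $\mathcal F_K$ by at most $C(D^N_g+\|L\|_\infty/N)$ at $\nu^N$, and by at most $CD_g(\nu)$ at $\nu$. Hence $\PP(|\mathcal F_K(\nu)|>3C\eps)\le2\eps$ for all $\eps$, that is, $\mathcal F_K(\nu)=0$ a.s. Countably many $(s,t,\varphi,\Psi)$ determine the martingale problem.
\end{proof}

Suppose that $K$ is continuous off the origin and $|K|\le C|x|^{-a}$. Then the assumption of the Proposition holds as soon as
\begin{equation}\label{negmom}
\lim_{R\to\infty}\limsup_N\PP(D^N_h>R)=0\quad\text{for }h=|x|^{-a'}\one_{x\ne0}\text{ and some }a'>a .
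\end{equation}
It suffices to take $L=(1-\zeta_\delta)K$ and $g=C(2\delta)^{a'-a}h$ with $\delta$ small.

\subsection{Uniqueness for regular flows.}

A \emph{flow} is a weakly continuous family $(\mu_t)_{t\le T}$ of probability measures. We call it \emph{regular} if $a_\mu(t)=\sup_x(|K|*\mu_t)(x)$ is bounded on each $[\delta,T]$, $\delta>0$, and $\sqrt t\,a_\mu(t)\to0$ as $t\to0$.

\begin{proposition}\label{propuniq}
Let $b$ be Lipschitz and $|K|$ even. For a given $\mu_0$, at most one regular flow solves \eqref{pde} in the sense of distributions, and at most one solution of \eqref{nl} has regular marginals.
\end{proposition}

\begin{proof}
The semigroup $S_t$ of $\Delta-b\cdot\nabla$ satisfies $\|\nabla S_tf\|_\infty\le Ct^{-1/2}\|f\|_\infty$ for $t\le T$, by the Bismut-Elworthy-Li formula \cite{EL}. Let $f\in C_c^\infty$, and test \eqref{pde} with $\zeta_R\,S_{t-s}f$. Since $b\cdot\nabla\zeta_R$ stays bounded, we may let $R\to\infty$ and get
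$$\mu_t(f)=\mu_0(S_tf)-\int_0^t\!\!\iint\langle K(x-y),\nabla S_{t-s}f(x)\rangle\,\mu_s(dx)\mu_s(dy)\,ds .$$
For two regular solutions, $w(t)=\|\mu_t-\mu'_t\|_{TV}$ thus satisfies
$$w(t)\le C\int_0^t(t-s)^{-1/2}(a_\mu+a_{\mu'})(s)\,w(s)\,ds .$$
As $t\to0$ the right hand side is $o(1)\sup_{s\le t}w(s)$, so $w$ vanishes near $0$. Afterwards $a_\mu+a_{\mu'}$ is bounded, and we reach $T$ by steps of fixed length.

Two solutions of \eqref{nl} with regular marginals therefore solve, on $[\delta,T]$, the same linear SDE from the same law. Its drift is Lipschitz plus bounded, so they agree there by Girsanov's theorem. Let $\delta\to0$.
\end{proof}

\section{The $\LL^p$ case.}\label{seclp}

In this section the assumptions of Theorem \ref{thlp} are in force. After increasing $A$, we have $K_A\in\LL^d\cap\LL^2$. A solution has \emph{finite energy} if its drift is a.s. square integrable on $[0,T]$. The first two subsections prove the Theorem in this customary class (see \cite{KR}). The third one shows that there are no other solutions.

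\subsection{A Feynman-Kac bound and the particle system.}

For $h\ge0$ put
$$[h]=\sup\Big\{\int hf^2dx\;;\;\int(|\nabla f|^2+f^2)\,dx\le1\Big\}.$$
This is a translation invariant norm, so $[h*\pi]\le[h]\,\pi(\R^d)$ for every positive measure $\pi$. The H\"older and Sobolev inequalities give $[h]\le C\|h\|_d$, and $[h]\le C\|h\|_{d/2}$ if $d\ge3$. If $d=2$, the Sobolev inequality $\|f\|_k^2\le Ck\|f\|^2_{H^1}$, $k\ge2$, gives for every set $O$
\begin{equation}\label{sob2}
[\one_O]\le Ck\,|O|^{1-2/k}\le16\,Ck\,(|O|+4^{-k}).
\end{equation}
For $O_k=\{2^k<|K|^2\le2^{k+1}\}$, the tails of the series $\sum k2^k(|O_k|+4^{-k})$ tend to $0$ by assumption. So in all cases
\begin{equation}\label{small}
[\,|K_M|^2]\to0\quad\text{as }M\to\infty .
\end{equation}

Let $P$ be the law of the reversible diffusion $dY=\sqrt2\,dB-\nabla V(Y)dt$ started from $\gamma$.

\begin{lemma}\label{lemfk}
There is $c=c(V)$ such that, if $[h]\le\frac12$ and $\sup_t[h_t]\le\frac12$, then
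$$\E^{P^{\otimes N}}\exp(ND^N_h)\le e^{cNT},\qquad \E^P\exp\Big(\int_0^Th_t(\omega_t)\,dt\Big)\le e^{cT}.$$
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $h$ is bounded. Let $\Gamma=\gamma^{\otimes N}$ and $W(x)=\frac1N\sum_{i\ne j}h(x^i-x^j)$. Apply the definition of $[\,\cdot\,]$ to $fe^{-V/2}$ in the variable $x^i$, the others being frozen, and sum over $i$. This gives
$$\int Wf^2d\Gamma\le\int|\nabla f|^2d\Gamma+cN\int f^2d\Gamma .$$
By the Feynman-Kac formula, $v_t(x)=\E_x\exp\int_0^tW(\omega_s)ds$ solves $\partial_tv=\mathcal Gv+Wv$ in $\LL^2(\Gamma)$, where $\mathcal G$ is the generator of $P^{\otimes N}$. Therefore
$$\frac12\frac d{dt}\int v_t^2\,d\Gamma=\int\big(Wv_t^2-|\nabla v_t|^2\big)d\Gamma\le cN\int v_t^2\,d\Gamma,$$
and $\int v_T\,d\Gamma\le\|v_T\|_{\LL^2(\Gamma)}\le e^{cNT}$. The second bound is the same computation with $N=1$ and the equation $\partial_tv=\mathcal Gv+h_{T-t}v$.
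\end{proof}

By superadditivity and lower semicontinuity of the entropy, \eqref{init} implies $H(\mu_0|\gamma)<\infty$.

\begin{lemma}\label{lemgir}
The system \eqref{sys} has a unique finite energy solution $Q^N$. For any flow $\pi$, the linear SDE with drift $-b-K*\pi_t$ and initial law $\mu_0$ has a unique finite energy solution $Q$. With $C$ independent of $N$ and of the Borel functions $h,h_t\ge0$,
\begin{equation}\label{kry}
\E^{Q^N}D^N_h\le C[h],\qquad \E^Q\int_0^Th_t(\omega_t)\,dt\le C\sup_t\,[h_t].
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta$ be the drift of \eqref{sys} minus that of $P^{\otimes N}$. Then
$$\int_0^T|\beta_t|^2dt\le CN(1+M^2)+2ND^N_{|K_M|^2}.$$
By \eqref{small} and Lemma \ref{lemfk}, $\E^{P^{\otimes N}}\exp(3\int_0^T|\beta_t|^2dt)\le e^{CN}$. So Novikov's criterion applies to $Z=\exp(2^{-1/2}\int\beta\,dB-\frac14\int|\beta|^2dt)$, and by the Cauchy-Schwarz inequality
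$$\E^{P^{\otimes N}}Z^2\le\Big(\E^{P^{\otimes N}}e^{3\int_0^T|\beta_t|^2dt}\Big)^{1/2}\le e^{CN}.$$
The law $Q^N=\frac{d\mu_0^N}{d\Gamma}(\omega_0)\,ZP^{\otimes N}$ is a finite energy solution. It is the only one, because two weak solutions with the same initial law and a.s. square integrable drift have the same law \cite[Proposition 5.3.10]{KS}. In particular it is exchangeable.

We have $H(Q^N|ZP^{\otimes N})=H(\mu_0^N|\Gamma)\le CN$. For $[h]\le\frac14$, the entropy inequality, the Cauchy-Schwarz inequality and Lemma \ref{lemfk} give
$$N\,\E^{Q^N}D^N_h\le CN+\ln\E^{P^{\otimes N}}\big(Ze^{ND^N_h}\big)\le C'N .$$
The first bound follows by homogeneity. The linear SDE is treated in the same way with $N=1$, using $|K*\pi_t|^2\le M^2+|K_M|^2*\pi_t$.
\end{proof}

\subsection{The non linear SDE and convergence.}

By Lusin's theorem there are bounded continuous $L$ with $\|K-L\|_d$ arbitrarily small. Also, a Borel function $h:\R^d\to[0,\infty)$ has l.s.c. majorants $g$ with $\|g-h\|_d$ arbitrarily small: write $h=\sum c_k\one_{E_k}$ and enlarge each $E_k$ slightly to an open set.

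With $h=|K-L|$, the bound \eqref{kry} shows that Proposition \ref{proptight} applies. With $h=|K|^2$, \eqref{kry} and \eqref{fatou} give $D_{|K|^2}(\nu)<\infty$ a.s. for each limit point $\nu$. So $\nu$ is a.s. a finite energy solution of \eqref{nl}. In particular such a solution exists.

Let $Q,Q'$ be two of them, with marginals $\mu,\mu'$. They are the laws built in Lemma \ref{lemgir} for $\pi=\mu$ and $\pi=\mu'$. Put $w(t)=\sup_{s\le t}\|\mu_s-\mu'_s\|_{TV}$. For $s\le t$,
$$|K*(\mu_s-\mu'_s)|^2\le M^2w(t)^2+w(t)\,|K_M|^2*|\mu_s-\mu'_s| .$$
Suppose $w(t_0)=0$. Pinsker's inequality, Girsanov's formula for the entropy on $[0,t]$, and \eqref{kry} yield
$$w(t)^2\le\frac12\,\E^Q\!\int_{t_0}^t|K*(\mu_s-\mu'_s)|^2(\omega_s)\,ds\le\big(M^2(t-t_0)+C[\,|K_M|^2]\big)w(t)^2 .$$
Fix $M$ with $C[\,|K_M|^2]\le\frac13$. Then $w$ vanishes up to time $t_0+1/(3M^2)$, and by iteration up to $T$. Hence $Q=Q'=:\bar Q$, and $\nu^N\to\bar Q$.

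\subsection{Every solution has finite energy.}\label{subenergy}

We estimate the truncated energy built on $\Phi_M(r)=r\min(r,M)$, which is finite a priori. The function $\Phi_M$ satisfies $\Phi_M(2r)\le4\Phi_M(r)$, and it is within a factor $2$ of a convex function.

We use a classical form of Aleksandrov's estimate. For $0\le f\in\LL^d$ there is a convex $\phi$ on $\R^d$ such that, in the sense of distributions,
\begin{equation}\label{abp}
\Delta\phi\ge f,\qquad|\nabla\phi|\le C\|f\|_d .
\end{equation}
Indeed, let $\nabla\phi$ be the Brenier-McCann map from $f^ddx$ to the Lebesgue measure on a centered ball of volume $\|f\|_d^d$. Then $\det D^2\phi=f^d$ a.e. on $\{f>0\}$ \cite[Chapters 2 and 4]{Vil}, and \eqref{abp} follows from the arithmetic-geometric inequality.

\begin{lemma}\label{lemtest}
Let $0<\eps<1$. For all large $M$ there are a Lipschitz $\psi$ and a $v\ge0$ with
$$\Delta\psi\ge\Phi_M(|K|)+\frac{|\nabla\psi|^2}{2\eps^2}-C_\eps,\quad|\nabla\psi|\le C\eps M,\quad-1-\ln(1+v)\le\psi\le1,\quad\|v\|_2\le C_\eps .$$
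Here $C$ depends only on $d$, and $C_\eps$ does not depend on $M$.
\end{lemma}

\begin{proof}
\emph{Large values of $K$.} Let $O$ be the open set where the maximal function of $|K_M|^d$ exceeds $M^d$. We use the Calder\'on-Zygmund decomposition \cite[Chapters I and VI]{Ste}. It gives $|O|\le CM^{-d}\|K_M\|_d^d$, and $K_M=0$ a.e. outside $O$. Moreover $O$ is a union of Whitney cubes $\Lambda_k$, of side $r_k$, with $\int_{\Lambda_k}|K_M|^d\le CM^dr_k^d$. These have smooth cut-offs $\eta_k\ge\one_{\Lambda_k}$ with $|D^m\eta_k|\le Cr_k^{-m}$, $m\le2$, supported in slightly larger cubes that lie in $O$ and have bounded overlap. Note that $Mr_k\le C\|K_M\|_d\to0$.

Let $\phi_k$ be given by \eqref{abp} for $f=|K_M|\one_{\Lambda_k}$, and vanish at the center of $\Lambda_k$. On the support of $\eta_k$ we have $|\nabla\phi_k|\le CMr_k$ and $|\phi_k|\le CMr_k^2$. So for large $M$ the function $\psi_1=M\sum_k\eta_k\phi_k$ satisfies
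$$\Delta\psi_1\ge M|K_M|-C_1M^2\one_O,\qquad|\nabla\psi_1|\le\eps M\one_O,\qquad|\psi_1|\le1 .$$

\emph{Moderate values of $K$.} We have $[M^2\one_O]\to0$. This follows from $[h]\le C\|h\|_{d/2}$ if $d\ge3$, and from \eqref{sob2} with $2^k=M^2$ if $d=2$. So we can fix $A$ such that, for all large $M$,
$$W=|K_A|^2\one_{|K|\le M}+(C_1+1)M^2\one_O\quad\text{satisfies}\quad[W]\le\eps^2/2 .$$
Since $\int W$ is bounded in $M$, so is $\|W\|_{H^{-1}}\le([W]\int W)^{1/2}$. By the Lax-Milgram theorem, the equation $v-\Delta v=\eps^{-2}W(1+v)$ has a solution with $\|v\|_{H^1}\le C_\eps$. Testing with $v^-$ shows that $v\ge0$.

The function $w=1+v$ satisfies $|\Delta w|\le C(M/\eps)^2w$. Harnack's inequality and the interior gradient estimate on balls of radius $\eps/M$ \cite[Theorems 8.20 and 3.9]{GT} give $|\nabla w|\le C(M/\eps)w$. So $\psi_2=-\eps^2\ln w$ satisfies $|\nabla\psi_2|\le C\eps M$ and $\Delta\psi_2\ge W+\eps^{-2}|\nabla\psi_2|^2-1$. Take $\psi=\psi_1+\psi_2$.
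\end{proof}

Let $Y_t=Y_0+2\tilde B_t+\int_0^t\beta_s\,ds$ be the difference of two particles in a solution of \eqref{sys}, or of two independent copies of a solution of \eqref{nl}. Let $\tau\le T$ be a stopping time with $\E\int_0^\tau|\beta_t|dt<\infty$.

The law of $Y_0$ has finite entropy with respect to the image of $\gamma^{\otimes2}$ by $x-y$, whose density is in $\LL^2$. So the entropy inequality gives $\E\ln(1+v(Y_0))\le C_\eps$. Before $\tau$, the process $Y$ spends no time in Lebesgue null sets. This is Krylov's estimate \cite{Kry}, obtained from It\^o's formula and \eqref{abp} with $f$ the indicator of an open set of small measure.

By Jensen's inequality the bounds of Lemma \ref{lemtest} survive when $\psi$, $v$ and $\Phi_M(|K|)$ are mollified. Apply It\^o's formula to the mollified $\psi$, and use
$$\eps^{-2}|\nabla\psi|^2+\langle\beta,\nabla\psi\rangle\ge-\min(\eps^2|\beta|^2,C\eps M|\beta|)\ge-C\eps\,\Phi_M(|\beta|).$$
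Fatou's lemma removes the mollification, and we obtain
\begin{equation}\label{huber}
\E\int_0^\tau\Phi_M(|K(Y_t)|)\,dt\le C\eps\,\E\int_0^\tau\Phi_M(|\beta_t|)\,dt+C_\eps .
\end{equation}

For \eqref{sys}, stop when $\sum_{k,l}\int_0^t|K(X^k_s-X^l_s)|ds$ reaches $n$, and sum \eqref{huber} over all pairs. Here $\Phi_M(|\beta|)\le C+C\sum_{k,l}\Phi_M(|K(X^k-X^l)|)$. For \eqref{nl} take $\tau=T$. Here Jensen's inequality gives $\E\Phi_M(|\beta_t|)\le C+C\,\E\Phi_M(|K(Y_t)|)$.

In both cases all the terms are finite, and for small $\eps$ the first term on the right of \eqref{huber} is absorbed on the left. Letting $M\to\infty$ gives $\E\int_0^\tau|K(Y_t)|^2dt<\infty$. As $n$ is arbitrary, the solution has finite energy. Theorem \ref{thlp} is proved. \qed

\begin{remark}[About the literature]
The argument with Pinsker's inequality is that of \cite[Section 4]{Cat}, with \eqref{kry} in place of the Fisher information. The $\LL^2$ bound on Feynman-Kac semigroups is classical, see \cite{Wu}. The use of form-boundedness for particle systems is developed in \cite{Kin1}. In \cite{Cat} uniqueness is obtained by stopping when the energy reaches a given level. This supposes that the energy does not jump to $+\infty$, and the only role of subsection \ref{subenergy} is to settle that point. \hfill$\diamondsuit$
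\end{remark}

\section{The 2D vortex and Keller-Segel models.}\label{sec2d}

In this section the assumptions of Theorem \ref{th2d} are in force.

\subsection{Limits of the marginals flow.}

For $\varphi\in C_c^2$ let
$$H_\varphi(x,y)=\langle K(x-y),\nabla\varphi(x)-\nabla\varphi(y)\rangle,\qquad\text{so that}\quad|H_\varphi|\le\kappa\|D^2\varphi\|_\infty .$$
As usual, a flow is a \emph{weak solution} of \eqref{pde} if for all such $\varphi$ and all $s<t$
\begin{equation}\label{weak}
\mu_t(\varphi)-\mu_s(\varphi)=\int_s^t\Big(\mu_u(\Delta\varphi-\langle b,\nabla\varphi\rangle)-\frac12\mu_u^{\otimes2}(H_\varphi)\Big)du .
\end{equation}
Since $K$ is odd, the marginals of any solution of \eqref{nl} form a weak solution.

The function $H_\varphi$ is continuous off the diagonal and vanishes on it. Let $H_\varphi^*$ be its upper semicontinuous envelope. We call a flow a \emph{relaxed solution} if \eqref{weak} holds with $H^*_\varphi$ in place of $H_\varphi$ and $\ge$ in place of $=$. Weak solutions are relaxed solutions. A relaxed solution without atoms is a weak solution, as one sees by using $\pm\varphi$.

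\begin{lemma}\label{lemflow}
The empirical flows $(\nu^N_t)_{t\le T}$ are tight for the uniform weak topology, and their limit points are a.s. relaxed solutions starting from $\mu_0$.
\end{lemma}

\begin{proof}
By It\^o's formula, $\nu^N$ satisfies \eqref{weak} up to a martingale with bracket $O(1/N)$. The integrand in \eqref{weak} is bounded. So the flows are tight as continuous paths in the compact space of subprobability measures with the vague topology. The relaxed inequality passes to the limit by semicontinuity, first for a countable dense set of $\varphi$, then for all $\varphi$.

For $\varphi=\zeta(R^{-1}\ln(1+|x|^2))$ the integrand is $O(1/R)$. So the limit has mass $1$ at all times, and the convergence holds for the weak topology.
\end{proof}

\subsection{Uniqueness of relaxed solutions.}

\begin{lemma}\label{lematom}
A relaxed solution has no atom at any time $t_0>0$.
\end{lemma}

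\begin{proof}
After a translation, suppose that $m=\mu_{t_0}(\{0\})>0$. We show that a local second moment would have been negative shortly before $t_0$. Write $B_r$ for the open ball of center $0$ and radius $r$. The test functions $\pm\zeta_r$ give $|\mu_t(\zeta_r)-\mu_{t_0}(\zeta_r)|\le C|t-t_0|/r^2$ for $r\le1$.

Fix $\eps<1/4$, and use this with the radii $\eps r$ and $2r$. For small $r$ and all $t\in[t_0-\eps^3r^2,t_0]$,
$$m-C\eps\le\mu_t(B_{2\eps r})\le\mu_t(B_{2r})\le m+C\eps .$$
In particular the annulus $B_{2r}\setminus B_{2\eps r}$ has mass $O(\eps)$.

Now take $\varphi=|x|^2\zeta_r$, for which $\|D^2\varphi\|_\infty\le C$ and $|\langle b,\nabla\varphi\rangle|\le Cr$. On $B_{2\eps r}$ we have $\Delta\varphi=4$. If neither $x$ nor $y$ is in the annulus, then $H^*_\varphi(x,y)$ is
\begin{itemize}
\item at most $2\theta$ if both points are in $B_{2\eps r}$;
\item at most $4\kappa\eps$ if exactly one of them is;
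\item zero if both are outside $B_{2r}$.
\end{itemize}
So on our time interval the integrand in the relaxed inequality is at least $4m-\theta m^2-C\eps-Cr$. As $m\le1$ and $\theta<4$, this is at least $c=m(4-\theta)/2$ for $\eps$ and $r$ small. Hence $\mu_{t_0}(\varphi)\ge c\,\eps^3r^2$. But $\mu_{t_0}(\varphi)\le4r^2\mu_{t_0}(B_{2r}\setminus\{0\})=o(r^2)$, a contradiction.
\end{proof}

\begin{lemma}\label{lemreg}
A weak solution with no atom at any $t\in[0,T]$ is regular.
\end{lemma}

\begin{proof}
The set $\{\mu_t\,;\,t\le T\}$ is weakly compact and none of its elements has an atom. Hence $\sup_{t,x}\mu_t(B(x,r))\to0$ as $r\to0$. So the nondecreasing function
$$e(\tau)=\sup_{t,x}\int\frac{\sqrt\tau}{\sqrt\tau+|x-y|}\,\mu_t(dy)\le1$$
tends to $0$ with $\tau$. Let $p_\tau(x)=(4\pi\tau)^{-1}e^{-|x|^2/4\tau}$ and $m(t,\tau)=\|p_\tau*\mu_t\|_\infty$. Then $m$ is nonincreasing in $\tau$, and $m(t,\tau)\le Ce(\tau)/\tau$. We use the elementary bounds
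$$|x|\,|\nabla p_\tau(x)|\le Cp_{2\tau}(x),\qquad\frac{|\nabla p_\tau(x)-\nabla p_\tau(y)|}{|x-y|}\le C\,\frac{p_{2\tau}(x)+p_{2\tau}(y)}{\sqrt\tau\,(\sqrt\tau+|x-y|)} .$$
For the second one, use the mean value theorem if $|x-y|\le\sqrt\tau$, and bound the two gradients separately otherwise.

Let $t_0\le t<\ell$. By approximation, \eqref{weak} extends to the test function $\varphi_s(x)=p_{\ell-s}(x-z_s)$, where $\dot z=-b(z)$ and $z_t$ is arbitrary. It satisfies
$$\partial_s\varphi+\Delta\varphi-\langle b,\nabla\varphi\rangle=\langle b(z_s)-b,\nabla\varphi\rangle .$$
By the two bounds above, $F(s)=m(s,\ell-s)$ obeys
$$F(t)\le F(t_0)+C_0\int_{t_0}^t\frac{(\ell-s)+e(\ell-s)}{\ell-s}\,F(s)\,ds .$$
Choose $r_0$ with $C_0(2r_0+e(2r_0))\le\frac14$. Given $t>0$, let $r=t\wedge r_0$, $t_0=t-r$, and $\ell=t+\tau$ with $0<\tau\le r$. Gronwall's lemma gives
$$m(t,\tau)\le(2r/\tau)^{1/4}\,m(t_0,r)\le C(r/\tau)^{1/4}\,e(r)/r .$$
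Since $1/|x|$ is a constant multiple of $\int_0^\infty p_\tau(x)\tau^{-1/2}d\tau$, we conclude that
$$a_\mu(t)\le C\int_0^\infty m(t,\tau)\,\frac{d\tau}{\sqrt\tau}\le\frac C{\sqrt r}\int_1^\infty e(ru)\,\frac{du}{u^{3/2}} .$$
The last integral is bounded, and it tends to $0$ with $r$.
\end{proof}

By these two Lemmata and Proposition \ref{propuniq}, at most one relaxed solution starts from $\mu_0$. By Lemma \ref{lemflow} there is one, say $\bar\mu$, and $\nu^N_t\to\bar\mu_t$ in probability, uniformly in $t$. (If no solutions $Q^N$ are given, run this subsection and the next with the bounded kernels $(1-\zeta_{1/N})K$. They obey the same bounds, and the proofs are unchanged.)

\subsection{Convergence at the process level.}

\begin{lemma}\label{lemmom}
Condition \eqref{negmom} holds with $a'=3/2$.
\end{lemma}

\begin{proof}
Let $\eta=1/(24\kappa)$, and choose $R\le1$ with $\sup_{t,x}\bar\mu_t(\zeta_R(\cdot-x))\le\eta/2$. Let
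$$\tau_N=T\wedge\inf\{t\,;\,\sup_x\nu^N_t(\zeta_R(\cdot-x))\ge\eta\}.$$
Then $\PP(\tau_N<T)\to0$. Before $\tau_N$, a ball of radius $R$ holds at most $\eta N$ particles.

Let $u(r)=M\wedge(r^{-1/2}-R^{-1/2})_+$ and $g(x)=\int_0^{|x|}u(r)dr\in[0,2]$. Below, $C$ may depend on $R$ but not on $M$ or $N$. Where $0<u<M$ we have $u'=-(u+R^{-1/2})/2r$, and elsewhere $u'=0$. So, with $r=|x|$,
$$\Delta g=u'(r)+\frac{u(r)}r\ge\frac{u(r)}{4r}-C .$$
Put $r_{ij}=|X^i-X^j|$ and $S=N^{-2}\sum u(r_{ij})/r_{ij}$, where vanishing distances are left out of the sums. Apply It\^o's formula to $N^{-2}\sum_{i\ne j}g(X^i-X^j)$. The Laplacians contribute at least $S/2-C$ to the drift. The contribution of $b$ is bounded, because $ru(r)\le1$. The interaction contributes at most
$$\frac{2\kappa}{N^3}\sum_{i,j,k}\frac{u(r_{ij})}{r_{ik}}$$
in absolute value. Only $r_{ij}<R$ matters here. Since $u$ is nonincreasing,
$$\frac{u(r_{ij})}{r_{ik}}\le\frac{u(r_{ij})}{r_{ij}}+\frac{u(r_{ik})}{r_{ik}}\ \text{ if }r_{ik}<R,\qquad\frac{u(r_{ij})}{r_{ik}}\le\eta\,\frac{u(r_{ij})}{r_{ij}}+C\ \text{ if }r_{ik}\ge R .$$
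Before $\tau_N$ the interaction term is thus at most $6\kappa\eta S+C=S/4+C$. As $g$ is bounded, we get $\E\int_0^{\tau_N}S\,dt\le C$.

To justify this use of It\^o's formula, mollify $g$ with an even kernel, and stop also when $\sum_{i,k}\int|K(X^i-X^k)|dt$ reaches $n$. The first order terms converge by dominated convergence, and Fatou's lemma applies to the Laplacians. This shows that the stopped integral of $S$ has finite mean, so the absorption is licit. Finally let $n\to\infty$ and $M\to\infty$, and note that $r^{-3/2}\le2(r^{-1/2}-R^{-1/2})_+/r+C$.
\end{proof}

By Proposition \ref{proptight}, $\nu^N$ is tight and its limit points solve \eqref{nl}. Every solution of \eqref{nl} has the regular marginals $\bar\mu$, so by Proposition \ref{propuniq} there is only one. This proves the first part of Theorem \ref{th2d}.

\subsection{Fisher information and free energy of the limit.}

Statements (1) and (2) play no role in the convergence. We check that the usual construction by regularization \cite{BDP} produces $\bar\mu$.

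Let $\rho^n$ solve \eqref{pde} for the smooth kernel $K_n=K|x|^2/(|x|^2+n^{-2})$, starting from $\rho_0$. Its second moments are bounded uniformly in $n$, because $K_n$ is odd and $\langle x,K_n\rangle$ is bounded. In \eqref{weak}, $H_\varphi$ is multiplied by a factor in $[0,1]$ that tends to $1$ off the diagonal, and $H^*_\varphi\ge0$ on the diagonal. So, as in Lemma \ref{lemflow}, the limit points of $\rho^n$ are relaxed solutions. Hence $\rho^n\to\bar\mu$.

In case (1), $\nabla\cdot K_n=0$, and the entropy identity for Lipschitz coefficients reads
$$\int\rho^n_T\ln\rho^n_T+\int_0^TI(\rho^n_t)\,dt=\int\rho_0\ln\rho_0+\int_0^T\!\!\int\rho^n_t\,\nabla\cdot b\,dx\,dt .$$
The second moment bounds the first term from below. Since $I$ is l.s.c., (1) follows.

In case (2), $U$ is bounded from below, since $\nabla U$ is Lipschitz and $e^{-U}$ is integrable (or $U=0$). Let
$$F(\rho)=\int\rho\,(\ln\rho+U)\,dx+\frac\chi4\iint\ln(|x-y|^2)\,\rho(x)\rho(y)\,dx\,dy,$$
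and define $F_n\ge F$ with $|x-y|^2+n^{-2}$ in the logarithm. With $j^n=\nabla\rho^n+(b+K_n*\rho^n)\rho^n$, the energy identity of the regularized equation gives
\begin{equation}\label{free}
F(\rho^n_t)+\int_0^t\!\!\int\frac{|j^n_s|^2}{\rho^n_s}\,dx\,ds\le F_n(\rho_0)\longrightarrow F(\rho_0).
\end{equation}
The logarithmic Hardy-Littlewood-Sobolev inequality \cite{CL} states that $\int\rho\ln\rho+\iint\ln(|x-y|^2)\rho(x)\rho(y)\ge-C$. Hence $F(\rho)\ge(1-\chi/4)\int\rho\ln\rho-C$, and $\int(|x|^2+|\ln\rho^n_t|)\rho^n_t$ is bounded in $n$ and $t$. This bound passes to $\bar\mu$, and under it $F$ is l.s.c. \cite[Lemma 2.9]{EM}. By symmetrization, $j^n\to\nabla\bar\mu+(b+K*\bar\mu)\bar\mu$ as distributions. The functional $\iint|j|^2/\rho$ is jointly l.s.c., so \eqref{free} passes to the limit. These two properties define a free energy solution. Theorem \ref{th2d} is proved. \qed

\begin{remark}[About the literature]
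The symmetrized form \eqref{weak} is classical \cite{Sch,BDP}, and the compactness in Lemma \ref{lemflow} is that of \cite{Tar1}. For the Keller-Segel equation it is well known that atoms must carry a critical mass and that a small local mass implies regularity, see \cite{DS,LSV}. The proof of Lemma \ref{lemreg} is modelled on Wei's monotonicity formula \cite{Wei}. The small local mass replaces his exact algebra, which is why it also covers vortices. Applying It\^o's formula to a power of $|X^i-X^j|$ comes from \cite{FJ,Tar1}. Doing so \emph{after} the flow is known to converge is what removes the restriction $\chi<2$. \hfill$\diamondsuit$
\end{remark}

\section{The sub-Coulombic repulsive model.}\label{seccoul}

In this section the assumptions of Theorem \ref{thcoul} are in force, and $h(x)=|x|^{-s-2}$, with $h(0)=+\infty$.

We first recall why particles do not collide \cite{RS,Cat}. The function $\mathcal H=\sum_{i\ne j}|x^i-x^j|^{-s}$ is superharmonic, the interaction drift is a negative multiple of $\nabla\mathcal H$, and $b$ contributes at most $C\mathcal H$ to the drift of $\mathcal H(X_t)$. So $e^{-Ct}\mathcal H(X_t)$ is a nonnegative local supermartingale up to the first collision, which therefore never occurs. Hence \eqref{sys} has a unique, strong, solution.

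Let $b_n$ be a mollification of $b$, $h_n=(|x|^2+n^{-2})^{-(s+2)/2}$ and $K_n=\chi xh_n$. With $c=|\chi|(d-s-2)>0$, and uniformly in $n$,
\begin{equation}\label{kn}
-\nabla\cdot K_n\ge ch_n,\quad|K_n|\le\eps h_n+C_\eps,\quad|K_n(x)-K_n(y)|\le C|x-y|\,(h(x)+h(y)).
\end{equation}
We use the following fact twice. If $dY=\sqrt2\,dB+\beta(t,Y)dt$, with $\beta$ smooth in space with bounded derivatives, then for each Brownian path $Y_0\mapsto Y_t$ is a diffeomorphism. Its Jacobian is $J_t=\exp\int_0^t\nabla\cdot\beta(u,Y_u)\,du$.

\begin{lemma}\label{lemjac}
We have $\sup_N\E D^N_h<\infty$.
\end{lemma}

\begin{proof}
Let $Y$ be the particle system with coefficients $b_n,K_n$, and with the same noise and initial point as $X$. Write $\rho_0^N$ and $\Gamma$ for the densities of $\mu_0^N$ and $\gamma^{\otimes N}$. A change of variables gives $\E[J_T\,\Gamma(Y_T)/\rho_0^N(Y_0)]\le1$. By Jensen's inequality,
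$$\E\ln J_T\le H(\mu_0^N|\gamma^{\otimes N})+\sum_i\E\big(V(Y^i_T)-V(Y^i_0)\big)\le CN\big(1+\E D^N_{|K_n|}\big),$$
where $D^N$ is computed along $Y$. By \eqref{kn}, $\ln J_T\ge N(cD^N_{h_n}-C)$, and the last term can be absorbed. So $\E D^N_{h_n}\le C$. Since $X$ has no collision, $Y\to X$ uniformly, a.s., as $n\to\infty$. Fatou's lemma concludes.
\end{proof}

So \eqref{negmom} holds. By Proposition \ref{proptight} and \eqref{fatou}, $\nu^N$ is tight and its limit points are a.s. solutions of \eqref{nl} with $D_h<\infty$.

\begin{lemma}\label{lemlq}
A solution $Q$ of \eqref{nl} with $D_h(Q)<\infty$ satisfies $\|\mu_t\|_q\le e^{Ct}\|\mu_0\|_q$.
\end{lemma}

\begin{proof}
Let $X$ have law $Q$. Let $Y^n$ solve the linear SDE with drift $-b_n-K_n*\mu_t$, with the same noise and initial point. Its Jacobian is at least $e^{-Ct}$. So the density of $Y^n_t$, first conditionally on $B$ and then unconditionally, has $\LL^q$ norm at most $e^{Ct}\|\mu_0\|_q$.

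The assumption on $q$ says that $h\in\LL^{q/(q-1)}+\LL^\infty$. So $w_t=h*\mu_t$ is bounded in this space, and
$$A_n=\int_0^T\big(1+w_t(X_t)+w_t(Y^n_t)\big)dt$$
has mean at most $C+D_h(Q)$. By \eqref{kn} and Gronwall's lemma,
$$\sup_t|X_t-Y^n_t|\le e^{CA_n}\int_0^T\big(|b-b_n|+|K-K_n|*\mu_t\big)(X_t)\,dt .$$
The integral tends to $0$ in $\LL^1$ by dominated convergence. So $Y^n\to X$ in probability, and the $\LL^q$ bound passes to the limit.
\end{proof}

Since $|K|\le C(1+h)$ and $\|h*\mu_t\|_\infty\le C(1+\|\mu_t\|_q)$, such a solution has regular marginals. By Proposition \ref{propuniq} there is only one, say $\bar Q$, and $\nu^N\to\bar Q$. The same inequality shows that any solution with $\int_0^T\|\mu_t\|_q\,dt<\infty$ has $D_h<\infty$, so it equals $\bar Q$. Theorem \ref{thcoul} is proved. \qed

\begin{remark}[About the literature]
Lemma \ref{lemjac} is a Lagrangian form of the usual entropy dissipation. It avoids the bound on the initial density of $X^1-X^2$ used in \cite[Theorem 8.1]{Cat}. That the sign of $\nabla\cdot K$ propagates $\LL^q$ norms is used in \cite{RS,Cat}. Gronwall's lemma with a random coefficient is in the spirit of \cite{CDL,FHM}. \hfill$\diamondsuit$
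\end{remark}

\end{document}
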